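\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title[Complex rotation numbers]{Complex rotation numbers and the optimal regularity in the Arnold--Ghys problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The complex rotation number of a circle homeomorphism is the modulus of the torus obtained by using the homeomorphism to glue the two ends of a cylinder. The Arnold--Ghys problem asks whether it tends to the rotation number, if the latter is irrational, when the cylinder collapses. Buff and Goncharuk proved that it does for analytic diffeomorphisms. We prove it for all Lipschitz quasisymmetric homeomorphisms, and we show that it fails under every weaker modulus of continuity.

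We also show that the Dini condition on the derivative is the exact condition for the complex rotation number to have continuous boundary values at all real parameters.
\end{abstract}

\maketitle

\section{Introduction}

Let $F:\R\to\R$ be an increasing homeomorphism with $F(x+1)=F(x)+1$. We call $F$ a {\it circle homeomorphism} and denote by $\rho(F)\in\R$ its rotation number. Let $\omega$ be a point of the upper half-plane $\HH$. If $F$ is quasisymmetric, then the two boundary circles of the cylinder $\{0\leq\im z\leq\im\omega\}/\Z$ can be glued conformally by $x\sim F(x)+\omega$. The result is a torus $\C/(\Z+\tau\Z)$, and $\tau=\tau_F(\omega)$ is called the {\it complex rotation number}. The function $\tau_F:\HH\to\HH$ is holomorphic. We study its limits as $\omega$ approaches the real line.

\vskip .2 cm

This construction is due to Arnold \cite{Ar}, who asked how the limit of $\tau_F(\omega)$ as $\omega\to0$ is related to $\rho(F)$. Ghys \cite{Gh} asked whether the two are equal whenever $\rho(F)$ is irrational. For analytic diffeomorphisms with Diophantine rotation number, Risler \cite{Ri} and Moldavskii \cite{Mo} proved that $\tau_F(i\eps)\to\rho(F)$. A diffeomorphism is {\it hyperbolic} if it has periodic orbits and none of them has multiplier $1$. For hyperbolic analytic diffeomorphisms the limit is not real (cf. \cite{IM}, \cite{Go1}).

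Buff and Goncharuk \cite{BG} completed the analytic case. They proved that $\tau_F$ extends continuously to $\R$, and that its value at $a\in\R$ is $\rho(F+a)$ unless $F+a$ is hyperbolic. The remaining values form loops, called {\it bubbles}, attached to the rational numbers (cf. also \cite{Go2}). Their proof relies on Denjoy's distortion estimate, on the linearization theorem of Herman and Yoccoz \cite{He}, \cite{Yo}, and on a theorem of Tsujii \cite{Ts}. These tools require more than one derivative, and we know of no published answer even for $C^1$ diffeomorphisms.

We determine the regularity that the problem actually requires. Denote by
$$
\Delta(c,d)=\{\tau\in\C:|\tau-c|^2\leq d\,\im\tau\}
$$
the closed disk of diameter $d$ tangent to $\R$ at $c$ from above. We prove (cf. Theorem \ref{thm:lip})

\vskip .2 cm

\noindent {\bf Theorem 1.} {\it Let $F$ be a quasisymmetric circle homeomorphism such that $F$ or $F^{-1}$ is $L$-Lipschitz. If $\rho(F)$ is irrational, then
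$$
\tau_F(\omega)\to\rho(F)
$$
as $\omega\to0$ in $\HH$. If $\rho(F)=p/q$ in lowest terms, then the distance from $\tau_F(\omega)$ to the disk $\Delta\big(\frac pq,\frac{1+\log L}{\pi q}\big)$ tends to $0$.}

\vskip .2 cm

\noindent {\bf Remark 1.} No conjugacy to a rotation is assumed, and $\omega$ may tend to $0$ tangentially. The theorem applies to all bi-Lipschitz maps, in particular to piecewise linear maps and to Denjoy's $C^1$ diffeomorphisms with wandering intervals. The diameter of the disk cannot be replaced by anything smaller than $\frac{\log L}{2\pi q}$ (cf. Example \ref{ex:flow}).

\vskip .2 cm

By a {\it modulus of continuity} we mean a continuous, increasing, concave function $\sigma:[0,1]\to[0,\infty)$ with $\sigma(0)=0$. The Lipschitz condition turns out to be optimal. We prove (cf. Theorem \ref{thm:counter})

\vskip .2 cm

\noindent {\bf Theorem 2.} {\it Let $\sigma$ be a modulus of continuity with $\sigma(t)/t\to\infty$ as $t\to0$. There is a quasisymmetric circle homeomorphism $F$, topologically conjugate to an irrational rotation, such that both $F$ and $F^{-1}$ have modulus of continuity $O(\sigma)$ and
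$$
\limsup_{\omega\to0}\im\tau_F(\omega)=\infty .
$$
There is also a quasisymmetric $F$, topologically conjugate to an irrational rotation, such that $\limsup_{\eps\to0^+}\im\tau_F(i\eps)=\infty$.}

\vskip .2 cm

\noindent {\bf Remark 2.} Thus even the vertical limit need not exist in the quasisymmetric class. We do not know the optimal modulus of continuity if only the vertical limit is required.

\vskip .2 cm

Next we consider all real parameters at once. We prove (cf. Theorem \ref{thm:dini})

\vskip .2 cm

\noindent {\bf Theorem 3.} {\it Let $\sigma$ be a modulus of continuity. The function $\tau_F$ extends continuously to $\HH\cup\R$ for every $C^1$ circle diffeomorphism $F$ whose derivative has modulus of continuity $O(\sigma)$ if and only if
\begin{equation}\label{eq:dini}
\int_0^1\frac{\sigma(t)}{t}\,dt<\infty .
\end{equation}
In this case the value at $a\in\R$ is $\rho(F+a)$ unless $F+a$ is hyperbolic.}

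\vskip .2 cm

All three theorems are proved by constructing test functions for the Dirichlet integral on a thin cylinder. For Theorem 1 the test function is the harmonic extension of the distribution function of a stationary measure for $F^{-1}$ perturbed by Cauchy noise. In the limit its energy is bounded in terms of the atoms of an invariant measure.

\section{Complex rotation numbers via the Dirichlet integral}

Let $R_\alpha(x)=x+\alpha$. Recall that $\rho(F)$ is non-decreasing in $F$ and continuous in the uniform norm $\|\cdot\|$. It equals $\int(F(x)-x)\,d\nu(x)$ for any invariant probability measure $\nu$ on $\R/\Z$. Periodic orbits on $\R/\Z$ exist exactly when $\rho(F)$ is a rational number $p/q$, and then they all have period $q$ (cf. \cite{He}).

A circle homeomorphism $F$ is {\it quasisymmetric} if it extends to a quasiconformal map of $\C$ commuting with $z\mapsto z+1$. Let $K(F)$ be the least dilatation of such an extension. It is submultiplicative, lower semicontinuous, and at most the bi-Lipschitz constant of $F$. Our reference for quasiconformal maps is \cite{Ah}.

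Let $S_\eps=\{0\leq\im z\leq\eps\}$. The Beurling--Ahlfors extension provides a quasiconformal map $\Psi:S_1\to S_1$ commuting with $z\mapsto z+1$ such that $\Psi(x)=x$ and $\Psi(x+i)=F(x)+i$ for $x\in\R$. Its dilatation is bounded in terms of $K(F)$ and $|F(0)|$. Let $\Psi_\omega$ be $\Psi$ followed by the map $x+iy\mapsto x+\omega y$. Extend the Beltrami coefficient of $\Psi_\omega$ to $\C$ with period $i$, and let $W_\omega$ be the solution of the Beltrami equation fixing $0$ and $1$.

\begin{definition}
The complex rotation number is $\tau_F(\omega)=W_\omega(i)$.
\end{definition}

It does not depend on $\Psi$, because lines are removable for quasiconformal maps, and it is holomorphic in $\omega$ by the Ahlfors--Bers theorem. We have
\begin{equation}\label{eq:shift}
\tau_F(a+i\eps)=\tau_{F+a}(i\eps).
\end{equation}
For fixed $\omega$ and $K$, compactness of quasiconformal maps shows that $F\mapsto\tau_F(\omega)$ is continuous in the uniform norm on the set $\{K(F)\leq K\}$.

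We use the Dirichlet principle in the following form. Among continuous real functions of class $W^{1,2}_{loc}(\C)$ which increase by $b$ under $z\mapsto z+1$ and by $c$ under $z\mapsto z+\tau$, the linear one has the least Dirichlet integral over a fundamental domain. This least value is
\begin{equation}\label{eq:energy}
\frac{|b\tau-c|^2}{\im\tau}.
\end{equation}
Given a quasisymmetric $G$ and $\eps>0$, we say that a continuous function $U:S_\eps\to\R$, of class $W^{1,2}_{loc}$ in the interior, is {\it admissible with periods $(b,c)$} if
$$
U(z+1)=U(z)+b,\qquad U(G(x)+i\eps)=U(x)+c\quad(x\in\R),
$$
and $D(U)=\int_0^\eps\int_0^1|\nabla U|^2\,dx\,dy$ is finite.

\begin{lemma}\label{lem:dirichlet}
Let $\tau=\tau_G(i\eps)$. The minimum of $D(U)$ over the admissible functions with periods $(b,c)$ is given by (\ref{eq:energy}). In particular, $\tau\in\Delta(c,D(U))$ if $U$ has periods $(1,c)$, and $\im\tau\geq1/D(U)$ if $U$ has periods $(0,1)$.
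\end{lemma}

\begin{proof}
Transport $U$ by the conformal map $W_{i\eps}\circ\Psi_{i\eps}^{-1}$ and extend it to $\C$ using the periods. The extension is in $W^{1,2}_{loc}$, since quasiconformal maps preserve this class and lines are removable for continuous $W^{1,2}$ functions. Conversely, a linear function pulls back to an admissible one.
\end{proof}

We will also need the energy of harmonic extensions. Let
$$
P_y(t)=\frac1\pi\sum_{j\in\Z}\frac{y}{(t+j)^2+y^2},\qquad
\kappa_y(t)=2\pi yP_{2y}(t)=\sum_{j\in\Z}\frac{4y^2}{(t+j)^2+4y^2}.
$$
Thus $P_y$ is the Poisson kernel of $\R/\Z$. We have $\kappa_y\leq1+2\pi y$, and $\kappa_y$ decreases to the indicator function of $\Z$ as $y$ decreases to $0$.

Let $u$ be a continuous non-decreasing function with $u(x+1)=u(x)+1$, and let $\nu=du$ be the corresponding probability measure on $\R/\Z$. Write $u_y=id+P_y*(u-id)$ and $U(x+iy)=u_y(x)$. By Parseval's identity,
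\begin{equation}\label{eq:N}
\begin{split}
N(y):=\int_0^1(u_y')^2dx&=\sum_{j\in\Z}|\hat\nu(j)|^2e^{-4\pi|j|y}\\
&=\frac1{2\pi y}\iint\kappa_y(x-x')\,d\nu(x)\,d\nu(x')
\end{split}
\end{equation}
and
\begin{equation}\label{eq:grad}
\int_0^1|\nabla U(x+iy)|^2dx=2N(y)-1 .
\end{equation}
In particular $N$ is non-increasing.

\section{The Lipschitz homeomorphisms}

By (\ref{eq:shift}), Theorem 1 is the case $G_n=F+a_n$, $a_n\to0$, of the next statement. No bound on $K(G_n)$ is assumed.

\begin{theorem}\label{thm:lip}
Let $G_n$ be quasisymmetric circle homeomorphisms which converge uniformly to a circle homeomorphism $G$, and let $\eps_n\to0^+$. Suppose that all $G_n$, or all $G_n^{-1}$, are $L$-Lipschitz. Put $d=0$ if $\rho(G)$ is irrational, and $d=\frac{1+\log L}{\pi q}$ if $\rho(G)=p/q$. Then
$$
\dist\big(\tau_{G_n}(i\eps_n),\Delta(\rho(G),d)\big)\to0 .
$$
\end{theorem}

The theorem is a consequence of the following estimate at a fixed height.

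\begin{lemma}\label{lem:stationary}
Let $G$ be an $L$-Lipschitz quasisymmetric circle homeomorphism and let $\eps>0$. There is a probability measure $\nu$ on $\R/\Z$ with $G_*\nu=P_\eps*\nu$ such that
$$
\tau_G(i\eps)\in\Delta\Big(c,\frac{1+\log L}{\pi}E\Big),
$$
where $c=\int(G(x)-x)\,d\nu(x)$ and $E=\iint\kappa_\eps(x-x')\,d\nu(x)\,d\nu(x')$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
The reflection $z\mapsto\bar z+i\eps$ turns admissible functions for $G_n^{-1}$ with periods $(1,c)$ into admissible functions for $G_n$ with periods $(1,-c)$. We may therefore assume that the $G_n$ are $L$-Lipschitz.

Let $\nu_n$, $c_n$ and $E_n$ be given by Lemma \ref{lem:stationary}. It is enough to treat a subsequence along which $\nu_n$ converges weakly to a measure $\nu$. As usual for limits with vanishing noise (cf. \cite{Ki}), the identity $(G_n)_*\nu_n=P_{\eps_n}*\nu_n$ gives $G_*\nu=\nu$. Hence
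$$
c_n\to\int(G(x)-x)\,d\nu(x)=\rho(G).
$$
For a fixed $y>0$ we have $\kappa_{\eps_n}\leq\kappa_y$ for large $n$, so $\limsup E_n\leq\iint\kappa_y\,d\nu\,d\nu$. Letting $y\to0$, as in Wiener's lemma, we get
$$
\limsup_{n\to\infty}E_n\leq\sum_{x\in\R/\Z}\nu(\{x\})^2 .
$$
An atom of an invariant probability measure is a periodic point. Thus the sum vanishes if $\rho(G)$ is irrational. If $\rho(G)=p/q$, then each atom has mass at most $1/q$, and the sum is at most $1/q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stationary}]
Consider the continuous non-decreasing functions $u$ with $u(x+1)=u(x)+1$, modulo constants. They form a complete metric space, in which the distance is the oscillation of the difference. Convolution with $P_\eps$ multiplies oscillations by at most $1-\min P_\eps<1$. Therefore $u\mapsto u_\eps\circ G$ is a strict contraction, and there are $u$ and $c\in\R$ with
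\begin{equation}\label{eq:fixed}
u_\eps(G(x))=u(x)+c .
\end{equation}
It follows that $u$ is Lipschitz, that $\nu=du$ satisfies $G_*\nu=P_\eps*\nu$, and that $U(x+iy)=u_y(x)$ is admissible with periods $(1,c)$.

We first identify $c$. The periodic functions $u-id$ and $u_\eps-id$ have the same mean $m$. Since $\int(u-id)\,d(u-id)=0$ over a period, we have $\int(u-id)\,du=m$, and likewise for $u_\eps$. Changing variables by $G$ and using (\ref{eq:fixed}),
$$
m=\int(u_\eps-id)\,du_\eps=\int(u+c-G)\,du=m+c-\int(G-id)\,d\nu .
$$
So $c$ has the stated value.

Next we estimate $D(U)$. Differentiating (\ref{eq:fixed}) gives
$$
N(0)=\int_0^1u_\eps'(G(x))^2G'(x)^2dx\leq LN(\eps)=\frac{LE}{2\pi\eps}.
$$
This bounds $N(y)$ for all $y$. For $y\leq\eps$ we also have $N(y)\leq E/(2\pi y)$, by (\ref{eq:N}) and the inequality $\kappa_y\leq\kappa_\eps$. Now (\ref{eq:grad}) yields
$$
D(U)\leq\int_0^{\eps/L}\frac{LE}{\pi\eps}\,dy+\int_{\eps/L}^{\eps}\frac{E}{\pi y}\,dy=\frac{1+\log L}{\pi}E,
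$$
and Lemma \ref{lem:dirichlet} finishes the proof.
\end{proof}

\section{The boundary values at rational rotation numbers}

\subsection{The hyperbolic diffeomorphisms}

We recall the torus which describes the limit in the analytic case (cf. \cite{Go1}, \cite{BG}), allowing less regular charts.

Let $G$ be a hyperbolic $C^1$ diffeomorphism with $\rho(G)=p/q$. Let $\Pi\subset\R$ be the set of fixed points of $g=G^q-p$, and put $\lambda_x=g'(x)$ for $x\in\Pi$. The set $\Pi$ is discrete, and its points are alternately attracting and repelling. Denote by $I_x$ the open interval between the two neighbors of $x$ in $\Pi$. A {\it linearization} of $G$ is a family of increasing, locally bi-Lipschitz homeomorphisms $\phi_x:I_x\to\R$ such that
$$
\phi_x(x)=0,\qquad\phi_{x+1}(t+1)=\phi_x(t),\qquad\phi_{G(x)}\circ G=G'(x)\phi_x .
$$

Let $H_x$ be a copy of the closed upper half-plane if $x$ is repelling, and of the closed lower half-plane if $x$ is attracting, with the origin removed. For consecutive points $x<x'$ of $\Pi$ and $t\in(x,x')$, glue $\phi_x(t)\in H_x$ to $\phi_{x'}(t)\in H_{x'}$. This gives a simply connected Riemann surface $X$ with commuting automorphisms
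$$
A:H_x\to H_{x+1},\ \zeta\mapsto\zeta,\qquad B:H_x\to H_{G(x)},\ \zeta\mapsto G'(x)\zeta .
$$
The quotient of $X$ by $A$ and $B$ is a torus. We define $\tau^*\in\HH$ by requiring that $A(z)=z+1$ and $B(z)=z+\tau^*$ in a conformal or anticonformal coordinate $z:X\to\C$.

It is useful to describe $X$ also in logarithmic coordinates. The function $\log\zeta/\log\lambda_x$ maps $H_x$ onto a strip of width $m_x=\pi/|\log\lambda_x|$, on which $T=B^qA^{-p}$ is the unit translation. Put $s_x(t)=\log|\phi_x(t)|/\log\lambda_x$. The strips of consecutive points $x<x'$ are glued by the circle homeomorphism $\psi_x$ defined by
$$
s_x=\psi_x\circ s_{x'}\quad\mbox{on }(x,x').
$$
The quotient of $X$ by $A$ and $T$ has modulus $q\tau^*-p$.

\begin{lemma}\label{lem:hyperbolic}
Let $\eps_n\to0^+$. Suppose that $\phi_x'(x+\eps_nt)\to1$ for every $x\in\Pi$ and almost every $t\in\R$. Then $\tau_G(i\eps_n)\to\tau^*$.
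\end{lemma}

\begin{proof}
Fix $c\in\R$ and $\delta>0$. The torus is a compact Lipschitz surface, so Lipschitz functions are dense in its space $W^{1,2}$. Hence there is a locally Lipschitz function $V$ on $X$ with $V\circ A=V+1$ and $V\circ B=V+c$ whose Dirichlet integral over the torus satisfies
$$
D(V)<\frac{|\tau^*-c|^2}{\im\tau^*}+\delta .
$$
Let $V_x$ be its restriction to $H_x$. Precompose every $V_x$ with the map
$$
\xi+i\eta\mapsto\xi+i\,\mathrm{sign}(\eta)\max(|\eta|-\theta|\xi|,0),
$$
which fixes the real axis and commutes with positive dilations. This increases $D(V)$ by at most $O(\theta)$. So we may assume that $V_x(\xi+i\eta)=V_x(\xi)$ for $|\eta|\leq\theta|\xi|$, for some $\theta>0$. By periodicity, $|\nabla V_x(\zeta)|\leq C/|\zeta|$. The function $v(t)=V_x(\phi_x(t))$ is well defined on $\R\setminus\Pi$ and satisfies $v\circ G=v+c$.

For repelling and attracting $x$, respectively, define
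$$
h_x=\sum_{j\geq1}\frac1{(G^j)'(x)},\qquad h_x=-1-\sum_{j\geq1}(G^j)'(G^{-j}(x)).
$$
In both cases $1+h_{G(x)}=G'(x)h_x$. The strip
$$
\Sigma_x=\{\eps h_x\leq\im\zeta\leq\eps(1+h_x)\}
$$
lies in the interior of $H_x$, and $B$ maps its lower edge onto the upper edge of $\Sigma_{G(x)}$. Consequently the strips $\Sigma_x$ with $x\in\Pi\cap[0,1)$ form a fundamental domain for the torus, up to a set of zero area.

Let $J_x$ be the interval of points whose nearest point in $\Pi$ is $x$. Define
$$
U(t+iy)=V_x\big(\phi_x(t)+i(y+\eps h_x)\big),\qquad t\in J_x,\ 0\leq y\leq\eps .
$$
Outside an $O(\eps)$-neighborhood of $\Pi$ we have $U(t+iy)=v(t)$. Thus $U$ is continuous for small $\eps$. The relation $U(G(t)+i\eps)=U(t)+c$ holds near $\Pi$ by the choice of $h_x$, and elsewhere because $v\circ G=v+c$. So $U$ is admissible with periods $(1,c)$. Changing variables by $\phi_x$, we obtain
$$
D(U)\leq D(V)+C'\sum_{x\in\Pi\cap[0,1)}\int_{J_x}|\phi_x'(t)-1|\,\frac{\eps\,dt}{(t-x)^2+\eps^2},
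$$
with $C'$ independent of $\eps$. For $\eps=\eps_n$ the sum tends to $0$ by dominated convergence.

By Lemma \ref{lem:dirichlet}, the sequence $\tau_G(i\eps_n)$ is bounded, and its limit points lie in $\Delta(c,|\tau^*-c|^2/\im\tau^*)$ for every $c$. The two disks with $c=\re\tau^*\pm\im\tau^*$ meet only at $\tau^*$.
\end{proof}

\begin{example}\label{ex:flow}
Let $Z$ be a $1$-periodic $C^1$ vector field on $\R$ which is positive on $(0,\frac12)$ and negative on $(\frac12,1)$, with $Z'(0)=-Z'(\frac12)=\lambda>0$. Let $G$ be its time-one map, and suppose that a linearization satisfies $Z\phi_x'=Z'(x)\phi_x$. Then the strips have width $\pi/\lambda$, and $\psi_0$ and $\psi_{1/2}$ are translations. If $s$ is the sum of their signed translation lengths, then
\begin{equation}\label{eq:flow}
\tau^*=\big(s-2\pi i/\lambda\big)^{-1}.
\end{equation}
If $Z$ is smooth and odd, there is such a linearization with $\phi_x$ smooth and $\phi_x'(x)=1$, and $s=0$ by symmetry. Lemma \ref{lem:hyperbolic} then gives
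\begin{equation}\label{eq:odd}
\lim_{\eps\to0^+}\tau_G(i\eps)=\frac{i\lambda}{2\pi}.
\end{equation}
For $Z=\frac{\log L}{2\pi}\sin2\pi x$, the map $x\mapsto(G(qx)+p)/q$ is $L$-bi-Lipschitz. Its complex rotation number at $i\eps/q$ is $(\tau_G(i\eps)+p)/q$, which tends to $\frac pq+i\frac{\log L}{2\pi q}$. This justifies the last claim of Remark 1.
\end{example}

\subsection{The Dini condition}

Denote by $C^{1,\sigma}$ the class of $C^1$ circle diffeomorphisms whose derivative has modulus of continuity $O(\sigma)$. Suppose that (\ref{eq:dini}) holds, that $F\in C^{1,\sigma}$, and that $G=F+a$ is hyperbolic. For an attracting point $x$ we use the classical formula (cf. \cite{St})
$$
\phi_x=\lim_{n\to\infty}\lambda_x^{-n}(g^n-x),\qquad\phi_x'(t)=\prod_{j\geq0}\frac{g'(g^j(t))}{\lambda_x}.
$$
The orbits converge to $x$ exponentially fast, so by (\ref{eq:dini}) the product converges locally uniformly in $(t,a)$. For a repelling point we use $g^{-1}$. This gives a $C^1$ linearization with $\phi_x'(x)=1$, and we denote its modulus by $\tau^*(a)$. On compact subsets of the immediate basin of a hyperbolic periodic point, $\phi_x$ depends continuously on $a$ in the $C^1$ topology. If $F+a$ is not hyperbolic, we set $\tau^*(a)=\rho(F+a)$.

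\begin{theorem}\label{thm:dini}
If (\ref{eq:dini}) holds and $F\in C^{1,\sigma}$, then $\tau_F$ extends continuously to $\R$ with boundary values $\tau^*(a)$. If (\ref{eq:dini}) fails, then there is $F\in C^{1,\sigma}$ for which $\tau_F(i\eps)$ has no limit as $\eps\to0^+$.
\end{theorem}

The main point is the next lemma, whose analytic case is in \cite{BG}. We follow the division into two cases used there. In the second case the gluing maps need not have bounded distortion in our setting, and we use a test function instead.

\begin{lemma}\label{lem:endpoint}
Assume (\ref{eq:dini}) and let $F\in C^{1,\sigma}$. Let $a_n\to a$, where every $F+a_n$ is hyperbolic with rotation number $p/q$ and $F+a$ is not hyperbolic. Then $\tau^*(a_n)\to p/q$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dini}]
Assume (\ref{eq:dini}). We first show that $\tau^*$ is continuous. The hyperbolic parameters form an open set. On this set the widths $m_x$ vary continuously, and so do the maps $\psi_x$ in the $C^1$ topology. Hence nearby marked tori are related by bi-Lipschitz maps with constants close to $1$, and $\tau^*$ is continuous there.

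Let $a_n\to a$ with $F+a$ not hyperbolic. Since $\rho$ is continuous, we only need to consider hyperbolic $F+a_n$, say with rotation numbers $p_n/q_n$. After passing to a subsequence, either $p_n/q_n$ is constant or $q_n\to\infty$. In the first case Lemma \ref{lem:endpoint} applies. In the second case $|\tau^*(a_n)-p_n/q_n|=O(1/q_n)$ by Lemma \ref{lem:hyperbolic} and Theorem 1. Thus $\tau^*$ is continuous on $\R$.

By Theorem 1 and Lemma \ref{lem:hyperbolic}, $\tau_F(a+i\eps)\to\tau^*(a)$ unless $F+a$ has a periodic orbit with multiplier $1$. For each $p/q$ the equation $(F+a)^q(x)=x+p$ defines a $C^1$ function $a(x)$, and the exceptional parameters are the critical values of these functions. They have measure zero by Sard's theorem. Therefore the bounded holomorphic function $e^{2\pi i\tau_F}$ is the Poisson integral of the continuous function $e^{2\pi i\tau^*}$, which has no zeros. It follows that $\tau_F$ extends continuously. Its boundary values equal $\tau^*$ almost everywhere, and hence everywhere.

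Now assume that (\ref{eq:dini}) fails, so that $\sum_j\sigma(e^{-j})=\infty$. Take a smooth odd $Z$ as in Example \ref{ex:flow} with $Z(t)=t$ on an interval $[-r,r]$. Then $\phi_0(t)=t$ on this interval. Let $\chi\geq0$ be a smooth function with compact support in $(0,1)$ and integral $1$, and put
$$
\beta(t)=\sum_{j\geq j_0}b_j\,\chi\Big(\log\frac1t-j\Big),\qquad|b_j|\leq\sigma(e^{-j}).
$$
Here $j_0$ is so large that $|\beta|\leq\frac12$ and $\beta=0$ on $[r,\infty)$. We choose the $b_j$ so that their partial sums stay in $[0,\log2]$, and are alternately equal to $0$ and to $\log2$ on arbitrarily long blocks of indices.

Replace $Z$ by $t/(1+\beta(t))$ on $(0,r)$, and periodically. The new field satisfies $|Z'-1|\leq C\sigma(t)$ and $|Z''|\leq C\sigma(t)/t$ on $(0,r)$. Since $\sigma$ is concave, $Z'$ has modulus of continuity $O(\sigma)$. So the time-one map $F$ belongs to $C^{1,\sigma}$.

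Keep the functions $\phi_x$ outside $(0,r)+\Z$, and continue them by the equation $Z\phi_x'=Z'(x)\phi_x$. This does not change the maps $\psi_x$, so $s=0$. On $(0,r)$ we get the bi-Lipschitz function
$$
\phi_0(t)=t\exp\Big(-\int_t^r\frac{\beta(v)}{v}\,dv\Big).
$$
Choose $\log(1/\eps_n)$ at the centers of longer and longer blocks of the first kind. Then Lemma \ref{lem:hyperbolic} gives $\tau_F(i\eps_n)\to i/2\pi$. On blocks of the second kind $\phi_0(t)=t/2$. For these blocks the lemma applies after $\phi_0$ is multiplied by $2$ on the right of $0$, which makes $s=\log2$. By (\ref{eq:flow}) the two limits are different.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:endpoint}]
We may pass to subsequences. Put $g_n=(F+a_n)^q-p$ and $g=(F+a)^q-p$. We apply the Dirichlet principle on the quotient of $X$ by $A$ and $T$, and show that its modulus $\tau_n=q\tau^*(a_n)-p$ tends to $0$.

\textsc{Case 1}. Suppose that some multiplier $\lambda_x$ of $g_n$ tends to $1$. Take the function which grows linearly by $1$ across the strip of $x$, and across each of its translates by $A$, and is constant on the other strips. It has periods $(1,0)$ and energy $1/m_x\to0$. Hence $\tau_n\to0$.

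\textsc{Case 2}. Suppose that all multipliers stay away from $1$. Between two fixed points of $g_n$ there is a point where $g_n'=1$. Since the $g_n'$ are equicontinuous, the fixed points are uniformly separated. We may assume that their number modulo $1$ is constant and that they converge to distinct hyperbolic fixed points of $g$. The widths $m_x$ are bounded above and below.

Fix a small $\gamma>0$. For consecutive fixed points $x<x'$ of $g_n$, let $t\in(x,x')$ be at distance $\gamma$ from the repelling one. Let $\ell_x$ be the number of iterates needed to bring $t$ within distance $\gamma$ of the attracting one. The linearizing coordinates at the two ends converge in $C^1$ on the first and on the last fundamental interval of this orbit, respectively. Since $g_n$ adds $1$ to both $s_x$ and $s_{x'}$, and $|\log g_n'|$ is bounded, we have
\begin{equation}\label{eq:passage}
\psi_x-id=\pm\ell_x+O(1),\qquad|\log\psi_x'|=O(1+\ell_x),
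\end{equation}
where the sign is that of $g_n-id$ on $(x,x')$.

The number $\ell_x$ tends to infinity if $g$ has a fixed point inside the limit of $(x,x')$, and is bounded otherwise. The first alternative occurs for at least one $x$, because $g$ has a fixed point with multiplier $1$. We may assume that $a_n-a$ has constant sign. Then $g_n-id$ has that sign at every fixed point of $g$. So all the unbounded terms in (\ref{eq:passage}) have the same sign.

Let $c_x$ be the mean of $\psi_x-id$, and put $b=\sum c_x$ and $\ell=\sum\ell_x$, where the sums run over one period. We have shown that $\ell\to\infty$ and $|b|=\ell+O(1)$.

Choose constants $C_x$ with $C_{x'}=C_x+c_x$. On the strip of $x'$, let $s$ be the longitudinal coordinate and let $y\in[0,m_{x'}]$ be the distance to the side shared with the strip of $x$. Define
$$
V=s+C_{x'}+\Big(1-\frac y{m_{x'}}\Big)\,P_y*(\psi_x-id-c_x)(s).
$$
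This equals $\psi_x(s)+C_x$ for $y=0$ and $s+C_{x'}$ for $y=m_{x'}$. Hence $V$ is continuous on $X$, and it has periods $(b,1)$.

For $u=\psi_x$, formula (\ref{eq:N}) gives $N(y)\leq\min(\max\psi_x',1+\frac1{2\pi y})$. Also $|\psi_x-id-c_x|\leq1$. So by (\ref{eq:grad}) the strip contributes $O(1+\log\max\psi_x')$ to the energy, and $D(V)=O(\ell)$ by (\ref{eq:passage}). It follows that $\tau_n\in\Delta(1/b,D(V)/b^2)$, and these disks shrink to $0$.
\end{proof}

\section{The non-Lipschitz homeomorphisms}

A circle homeomorphism all of whose orbits are dense in $\R/\Z$ is called {\it minimal}. It is then topologically conjugate to an irrational rotation.

\begin{theorem}\label{thm:counter}
In each of the following two cases there are a minimal circle homeomorphism $F$ with $K(F)\leq2$ and points $\omega_n\to0$ of $\HH$ with $\im\tau_F(\omega_n)\to\infty$, which satisfy the stated condition.
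\begin{itemize}
\item[(a)] All $\omega_n$ are purely imaginary.
\item[(b)] Both $F$ and $F^{-1}$ have modulus of continuity $O(\sigma)$, where $\sigma$ is any given modulus of continuity with $\sigma(t)/t\to\infty$ as $t\to0$.
\end{itemize}
\end{theorem}

We use successive conjugations, in the manner of Anosov and Katok \cite{AK}. Let $\mathcal R$ be the set of maps $H^{-1}\circ R_\alpha\circ H$, where $\alpha$ is irrational and $H$ is a $C^\infty$ circle diffeomorphism.

In case (b) we normalize $\sigma(1)>1$. Let $\mathcal L$ be the set of bi-Lipschitz circle homeomorphisms with
$$
|F^{\pm1}(x)-F^{\pm1}(y)|<\sigma(|x-y|)\quad\mbox{for }0<|x-y|\leq1 .
$$
It contains the rotations. If $F_j\to F\in\mathcal L$ uniformly and with bounded bi-Lipschitz constants, then $F_j\in\mathcal L$ for large $j$. Indeed, small values of $|x-y|$ are handled by $\sigma(t)/t\to\infty$, and the others by compactness.

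\begin{lemma}\label{lem:step}
Let $F\in\mathcal R$ and $\delta>0$. There are $F^*\in\mathcal R$ and $\omega\in\HH$ with
$$
\|F^*-F\|<\delta,\quad K(F^*)<e^\delta K(F),\quad|\omega|<\delta,\quad\im\tau_{F^*}(\omega)>1/\delta .
$$
Moreover, we can arrange either one of the following.
\begin{itemize}
\item[(a)] The point $\omega$ is purely imaginary.
\item[(b)] If $F\in\mathcal L$, then $F^*\in\mathcal L$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Start with an irrational rotation and apply the corresponding case of Lemma \ref{lem:step} repeatedly. Suppose that $F_n\in\mathcal R$ satisfies $K(F_n)<2$ and $\im\tau_{F_n}(\omega_n)>n$, where $|\omega_n|<1/n$. On a small closed ball around $F_n$ in the set $\{K(F)\leq2\}$ we still have $\im\tau_F(\omega_n)>n$, and all orbits of $F$ are $\frac1n$-dense in $\R/\Z$. Choose the next $\delta$ so small that $K(F_{n+1})<2$ and $F_{n+1}$ lies in the interior of this ball. The balls can then be chosen nested, with radii tending to $0$. Their common point has all the required properties.
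\end{proof}

We say that a $C^\infty$ circle diffeomorphism $\Phi$ is {\it $\eta$-small} if it has a fixed point in $\R$ and extends to an $e^\eta$-quasiconformal map of $\C$ which commutes with $z\mapsto z+1$ and is the identity for $|\im z|\geq1$. We will construct such maps from vector fields. The time-$t$ map of a smooth Lipschitz vector field $Z$ on $\C$ is $\exp(2|t|\,\|\bar\partial Z\|)$-quasiconformal (cf. \cite{Re}). For a radial field $Z(z)=z\mu(|z|)$ we have $2|\bar\partial Z|=|z\mu'(|z|)|$.

Case (a) of Lemma \ref{lem:step} rests on the following construction, which we carry out at the end of the section.

\begin{lemma}\label{lem:block}
For all $\eta,Q>0$ there are $\beta,\eps\in(0,1)$ and an $\eta$-small $\Phi$ such that $g=\Phi+\beta$ is $C^\infty$ conjugate to $R_\beta$ and $\im\tau_g(i\eps)>Q$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Write $F=H^{-1}\circ R_\alpha\circ H$, let $\Lambda$ be the bi-Lipschitz constant of $H$, and put $\eta=\delta/4$. Let $m>2/\delta$ be an integer and let $p=\lfloor m\alpha\rfloor$. For $g=\Phi+\beta$, where $\Phi$ is $\eta$-small and $0\leq\beta<1$, define
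$$
g_m(x)=\frac{g(mx)+p}{m},\qquad F_g=H^{-1}\circ g_m\circ H .
$$
We claim that if $m$ is large, independently of $g$, then
\begin{equation}\label{eq:close}
\|F_g-F\|<\delta/2,\qquad K(F_g)\leq e^{3\eta}K(F).
\end{equation}
The first inequality follows from $\|g_m-R_\alpha\|\leq3/m$. For the second, put $\Phi_m(z)=\Phi(mz)/m$ and write
$$
F_g=F\circ\big(H^{-1}\circ R_{(p+\beta)/m-\alpha}\circ H\big)\circ\big(H^{-1}\circ\Phi_m\circ H\big).
$$
The middle factor tends to the identity in $C^1$. Extend $H$ to $\C$ by $H(x+iy)=H(x)+iyH'(x)$. The dilatation of this extension tends to $1$ uniformly as $y\to0$, and $\Phi_m$ is the identity for $|\im z|\geq1/m$. So the last factor has dilatation at most $e^{2\eta}$ for large $m$. This proves (\ref{eq:close}).

We fix such an $m$. In case (b) we take it so large that, in addition, $F_0=H^{-1}\circ R_{p/m}\circ H$ belongs to $\mathcal L$.

If $U$ is admissible for $g$ on $S_\eps$ with periods $(0,1)$, then $U(mH(x)+imy)$ is admissible for $F_g$ on $S_{\eps/m}$ with the same periods. Its energy is at most $m\Lambda D(U)$. By Lemma \ref{lem:dirichlet},
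\begin{equation}\label{eq:transfer}
\im\tau_{F_g}(i\eps/m)\geq\frac{\im\tau_g(i\eps)}{m\Lambda}.
\end{equation}
(A similar comparison under a conjugacy is used in \cite{Mo}.) Put $Q=m\Lambda/\delta$.

\textsc{Case} (a). Take $g$ and $\eps$ from Lemma \ref{lem:block}, and let $\omega=i\eps/m$. The map $F_g$ is smoothly conjugate to a rotation, and it satisfies the four inequalities by (\ref{eq:close}) and (\ref{eq:transfer}). They remain true when the angle of the rotation is replaced by a nearby irrational number. This gives $F^*$.

\textsc{Case} (b). Fix $\lambda>2\pi Q$. Let $\mu:[0,\infty)\to[0,\lambda]$ be a smooth function which equals $\lambda$ near $0$, vanishes on $[1,\infty)$, and satisfies $|t\mu'(t)|\leq\eta/2$. Let $\chi$ be a smooth function with compact support in $(-1,1)$ and $\chi(0)=1$. For small $r>0$ let $g$ be the time-one map of
$$
Z(z)=r\chi(\im z)\sin(2\pi\re z)+\sum_{j\in\Z}(-1)^j\Big(z-\frac j2\Big)\,\mu\Big(\frac{|z-j/2|}{r}\Big).
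$$
Since $2|\bar\partial Z|\leq\eta/2+O(r)$, the map $g$ is $\eta$-small. On $\R$ the field is odd and has the form considered in Example \ref{ex:flow}, with $Z'(0)=\lambda+2\pi r$. By (\ref{eq:odd}), $\im\tau_g(i\eps)>Q$ for some $\eps<1$.

As $r\to0$, the field tends to $0$ uniformly and its derivative stays bounded. Hence $F_g\to F_0$ with bounded bi-Lipschitz constants. Since $F_0$ is smoothly conjugate to a rotation, $\rho(F_0+\delta/2)>\rho(F_0)$. Thus for small $r$ we have $F_g\in\mathcal L$ and $\rho(F_g+\delta/2)>\rho(F_g)$.

Choose $a\in(0,\delta/2)$ such that $\rho(F_g+a)$ is Diophantine. A $C^\infty$ circle diffeomorphism with Diophantine rotation number is $C^\infty$ conjugate to a rotation \cite{Yo}. So $F^*=F_g+a$ belongs to $\mathcal R\cap\mathcal L$. The four inequalities hold with $\omega=-a+i\eps/m$, by (\ref{eq:shift}), (\ref{eq:close}) and (\ref{eq:transfer}).
\end{proof}

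\begin{proof}[Proof of Lemma \ref{lem:block}]
We will find a function on the circle which increases by $1$ under a rotation, except on two intervals. We then shrink these intervals far below the height of the strip, where the defect can be corrected with little energy.

Let $M$ be a large integer, and put
$$
k=4M+5,\qquad n=2k+1,\qquad\ell=k-1+\frac{k+1}{n}.
$$
We work on the circle $\R/\ell\Z$ with the rotation $R_1$. At the end we rescale by $1/\ell$, which does not change Dirichlet integrals.

\textsc{Step 1}: {\it the functions.} Divide $\R$ into the cells $[\frac jn,\frac{j+1}n]$, $j\in\Z$. We consider continuous functions which are constant on the two outer thirds of each cell, and which change linearly by $1$, $0$ or $-1$ on the middle third. They are $3n$-Lipschitz.

Let $W_1$ rise on the cells with $j\equiv0\pmod n$ and be constant on the others. Let $W_2$ fall on the cells with $j\equiv1,\dots,k\pmod n$ and rise on the others. Normalize $W_1(0)=W_2(0)=0$, and put $W_3(t)=W_1(t-\ell)$. All three functions satisfy $W(t+1)=W(t)+1$.

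Let $I=[\frac1n,1]$ and $J=I+\frac{k+1}n$. We call a function {\it even} on an interval if it is symmetric about the midpoint. From the definitions we read off the following.
\begin{itemize}
\item On $I$ we have $W_1=1$, while $W_2$ falls from $1$ to $1-k$ and rises back. Both are even on $I$, and they agree outside $I+\Z$.
\item On $J$ we have $W_3=2-k$, while $W_2$ rises from $2-k$ to $2$ and falls back. Both are even on $J$, and they agree outside $J+\Z$.
\end{itemize}
The intervals $I_j=I+j$ and $J_j=J+2M+1+j$, for $0\leq j\leq2M$, are disjoint and lie in $(0,\ell-1)$. Each has radius $r_0=k/n<\frac12$.

Let $w_0$ equal $W_1$ from $-1$ to the left endpoint of $I_M$, then $W_2$ up to the left endpoint of $J_M$, and then $W_3$ up to $\ell$. Since $W_3(t+\ell)=W_1(t)$, it extends to a continuous $\ell$-periodic function. Put
$$
w_1(t)=w_0(t-1)+1 .
$$
Both $w_0$ and $w_1$ are even on every $I_j$ and $J_j$, and are constant within distance $\frac1{3n}=\frac{r_0}{3k}$ of each midpoint. They differ only at points within distance $r_0(1-\frac1{3k})$ of the midpoints of $I_M$ and $J_M$.

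\textsc{Step 2}: {\it the homeomorphism.} Let $\gamma_j=\exp(\eta\min(j,2M-j))$. Define $h$ on $I_j$ and on $J_j$, in the coordinate $s$ centered at the midpoint, by
$$
s\mapsto\mathrm{sign}(s)\,r_0\,(|s|/r_0)^{\gamma_j}.
$$
Let $h$ be the identity on the rest of the circle, and put $g=h\circ R_1\circ h^{-1}$. Then $g=\Phi+1$. Here $\Phi$ is the power map with exponent $\gamma_{j+1}/\gamma_j=e^{\pm\eta}$ on $I_j$ and on $J_j$ for $j<2M$, and the identity elsewhere. Extended radially to the disks with these diameters, $\Phi$ is $e^\eta$-quasiconformal.

Put $\Gamma=\gamma_M=e^{\eta M}$ and
$$
\eps=2r_0\Big(1-\frac1{3k}\Big)^{\Gamma}\leq e^{-\Gamma/(3k)} .
$$
Let $Y$ be the set of midpoints of all $I_j$ and $J_j$. The functions $u_0=w_0\circ h^{-1}$ and $u_1=w_1\circ h^{-1}$ are Lipschitz and satisfy $u_1\circ g=u_0+1$. They are even on the $\frac\eps2$-neighborhood of each point of $Y$, and they agree outside these neighborhoods.

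\textsc{Step 3}: {\it the energy.} Put $U(x+iy)=u_0(x)$ if $\dist(x,Y)\geq\eps/2$. For $z\in Y$ and $|t|\leq\eps/2$, put
$$
U(z+t+iy)=
\begin{cases}
u_0(z+\max(|t|,y)), & 0\leq y\leq\eps/2,\\
u_1(z+\max(|t|,\eps-y)), & \eps/2\leq y\leq\eps .
\end{cases}
$$
The function $U$ is continuous on $S_\eps$, and it equals $u_0$ on the lower edge and $u_1$ on the upper edge. So it is admissible with periods $(0,1)$. The level curve $\max(|t|,y)=r$ has length $4r$, and therefore
$$
D(U)\leq\int_0^\ell\min\big(\eps,2\dist(x,Y)\big)\,\big(u_0'(x)^2+u_1'(x)^2\big)\,dx .
$$
Substituting $x=h(t)$, we obtain
\begin{equation}\label{eq:sup}
D(U)\leq18n^2\ell\,\sup_t\frac{\min(\eps,2\dist(h(t),Y))}{h'(t)},
\end{equation}
where the supremum is over the middle thirds of the cells in $[0,\ell]$.

Outside the intervals $I_j$ and $J_j$ the quotient is at most $\eps$. Inside an interval with exponent $\gamma$, let $s$ and $r$ be the distances of $t$ and $h(t)$ from the midpoint. Then $h'(t)=\gamma r/s$ and $\frac{r_0}{3k}\leq s\leq r_0$, so $r\geq r_0(3k)^{-\gamma}$. Thus the quotient is at most
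$$
\min\big(\eps(3k)^\gamma,\,1/\gamma\big).
$$
If $\gamma\geq\sqrt\Gamma$, the second term is at most $\Gamma^{-1/2}$. Otherwise the first term is at most $\exp(-\frac\Gamma{3k}+\sqrt\Gamma\log3k)$, which is less than $\Gamma^{-1/2}$ for large $M$. Now (\ref{eq:sup}) gives
$$
D(U)\leq18n^2\ell\,e^{-\eta M/2}=O(M^3e^{-\eta M/2}).
$$
We fix $M$ so large that $D(U)<1/Q$. By Lemma \ref{lem:dirichlet}, the modulus of the glued torus has imaginary part greater than $Q$.

\textsc{Step 4}: {\it smoothing.} The power map with exponent $e^t$ is the time-$t$ map of the radial field $-z\max(\log(r_0/|z|),0)$. Approximate $\max(\log(r_0/r),0)$ locally uniformly on $(0,\infty)$ by smooth functions $\mu(r)\geq0$ which are constant near $0$, vanish near $[r_0,\infty)$, and satisfy $|r\mu'(r)|\leq1$. Repeat Step 2 with the flow of $-z\mu(|z|)$. Then $h$ and $\Phi$ are smooth, $\Phi$ is still $e^\eta$-quasiconformal, and the new maps $g$ converge uniformly to the old one. By continuity of the complex rotation number, the strict inequality of Step 3 persists. Rescaling by $1/\ell$ proves the lemma, with $\beta=1/\ell$.
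\end{proof}

\end{document}
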